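\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{state}{Theorem}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\ag}{\mathbf a}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\hght}{ht}

\begin{document}
\title{Hall--Littlewood expansions of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
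\maketitle

\section*{Introduction}

The Kostka--Foulkes polynomials $K_{\la\mu}(t)$ express the Schur functions in terms of the Hall--Littlewood functions $P_\mu(t)$, and their coefficients are non-negative. Both families are specializations of the Macdonald polynomials, the first at $q=t$ and the second at $q=0$. This paper is about what remains of the positivity between these two extremes.

Let $\la$ be a partition of $n$ and let $J_\la(q,t)$ be the integral form Macdonald polynomial. Define polynomials $w_{\la\mu}(q,t)$ by
$$
J_\la(q,t)=\sum_\mu w_{\la\mu}(q,t)P_\mu(t).
$$
They have coefficients of both signs. The normalization under which one can hope for positivity goes back to Haglund, who conjectured that $J_\la(q,q^k)/(1-q)^n$ has Schur coefficients in $\N[q]$ for every positive integer $k$ (see \cite{AHW,Bh}). Bhattacharya conjectured that the normalized integral forms are positive in the Hall--Littlewood basis. We take his conjecture in the form
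\begin{equation}\label{conj}
\frac{w_{\la\mu}(t^k,t)}{(1-t)^n}\in\N[t]\qquad\text{for all }k\geq 1. \tag{B}
\end{equation}
It is recorded as open in \cite[Conjecture 1.5]{BDHT}, where a computer verification for $n\leq 14$ and $k\leq 10$ is reported. For $k=1$ the left hand side is $K_{\la\mu}(t)$ times the product of the $t$-analogues of the hook lengths of $\la$.

Two general tools are available. The formula of Haglund, Haiman, and Loehr \cite{HHL} gives this kind of positivity for the monomial basis, but passing from monomials to Hall--Littlewood functions introduces signs. Alcove walks \cite{RY,Yip} are well adapted to Hall--Littlewood functions, but their weights have in general many more denominators than the integral form can clear. To prove \eqref{conj} one would like a formula with no signs, no denominators, and exactly $n$ binomial factors in each term.

We find such a formula, and it has parallels with Ion's treatment of the generalized exponents of first layer representations \cite{Ion}. In our terms, he computes the coefficient of $P_{(1^n)}(t)$ in a Schur function. His idea is to give up symmetry. The coefficient extends to a functional on all polynomials, whose values on monomials are the Fourier coefficients of the Cherednik kernel. These are pinned down by a linear system of rank one relations, and on the first layer they are products of binomials indexed by a vector of partial sums, the aggregate vector. The signs disappear when the values are summed over suitable parts of Weyl group orbits. We use rank one relations for the Hecke algebra to treat all $P_\mu(t)$ at once, and we find the partial orbit sums on which every cell of $\la$ contributes a single binomial.

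Our main result (Theorem \ref{main}) is the following. The admissible tableaux, their aggregate vectors, and their weights are described in Definition \ref{weightdef}. The diagram $\Gamma(\la)$ and the integer $e(\la)$ are defined in Section \ref{macdiagram}.

\begin{state}\label{state1}
For any partitions $\la$ and $\ka$,
$$
J_\la(q,t)\,P_\ka(t)=t^{-e(\la)}\sum_\mu\ \sum_{T\in\Adm_{\Gamma(\la)}(\mu/\ka)}\wt(T)\,P_\mu(t).
$$
The inner sum is over the standard Young tableaux of shape $\mu/\ka$ with positive aggregate vector. Each $t^{-e(\la)}\wt(T)$ is a monomial in $q$ and $t$ times a product of exactly $|\la|$ factors $1-q^at^b$ with $a\geq0$ and $b\geq1$.
\end{state}

Taking $\ka$ empty we obtain

\begin{state}\label{state2}
For any partitions $\la,\mu$ of $n$ and any non-negative integers $a,b$,
$$
\frac{w_{\la\mu}(z^a,z^b)}{(1-z)^n}\in\N[z].
$$
In particular, conjecture \eqref{conj} holds.
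\end{state}

We do not prove Haglund's conjecture, which is known for special shapes \cite{Yoo1,Yoo2,Bh} (see also \cite{HKOY}). We do obtain, for all shapes and all $k$, two families of inequalities that it predicts. Write
$$
\frac{J_\la(z,z^k)}{(1-z)^n}=\sum_\nu g^{(k)}_{\la\nu}(z)\,s_\nu .
$$

\begin{state}\label{state3}
For any partitions $\la,\mu$ of $n$ and any $k\geq1$, the polynomials
$$
\sum_\nu g^{(k)}_{\la\nu}(z)K_{\nu\mu}(z^k)\qquad\text{and}\qquad
\sum_\nu g^{(k)}_{\la\nu}(z)K_{\nu'\mu}(z)
$$
have non-negative integer coefficients.
\end{state}

Several ingredients come from earlier work. The basis in Section \ref{standard} is the standard basis of a parabolic module of the affine Hecke algebra, which was related to Macdonald polynomials by Knop \cite{Kn2} and Ion \cite{Ion2}. The operators of Section \ref{orbits} are variants of Knop's creation operators \cite{Kn1} and of the operators of Carlsson and Mellit \cite{CM}. The view of $J_\la$ as a weighted chromatic function is due to Haglund and Wilson \cite{HW}. Hall--Littlewood expansions of unweighted chromatic functions can be found in \cite{RS,GMRWW,KLY}. Those expansions do not imply \eqref{conj}, since chromatic functions enter $J_\la$ with signs. The step that removes these signs is Proposition \ref{linkprop}.

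\section{Preliminaries}

\subsection{}
We write $\N$ for the non-negative integers and $[n]$ for $\{1,\dots,n\}$. We also set $[n]_t=(1-t^n)/(1-t)$ and $[n]_t!=[1]_t\cdots[n]_t$. Our notation for symmetric functions is that of \cite{Mac}. Diagrams are drawn with the longest row on top. The arm and the leg of a cell count the cells to its right and below it, and $n(\la)$ is the sum of all the legs.

If $\nu$ is a multiset, then $m_v(\nu)$ is the multiplicity of $v$ in $\nu$. We write $\nu\cup v$ and $\nu\setminus v$ for the result of adding and removing one copy of $v$. A sum over $u\in\nu$ runs over the \emph{distinct} elements of $\nu$. A sum over $\eta\sim\nu$ runs over the distinct words obtained by ordering $\nu$. For a word $\ga$, let $\inv(\ga)$ be the number of pairs $i<j$ with $\ga_i>\ga_j$. If $\nu$ has $r$ elements, then MacMahon's formula states that
\begin{equation}\label{macmahon}
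\sum_{\eta\sim\nu}t^{\inv(\eta)}=\frac{[r]_t!}{v_\nu(t)},\qquad\text{where } v_\nu(t)=\prod_{v\geq0}[m_v(\nu)]_t!.
\end{equation}

\subsection{}
Fix a positive integer $N$ and a field $\F$ containing $\mathbb Q(q,t)$. Let $\PP=\F[x_1,\dots,x_N]$. A partition with at most $N$ parts is identified with a multiset of $N$ non-negative integers. For $f\in\PP$ put
$$
R(f)=\sum_{w\in S_N}w\Big(f\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big).
$$
The Hall--Littlewood polynomial $P_\nu=P_\nu(t)$ is defined by
\begin{equation}\label{HL}
R(x^\nu)=v_\nu(t)P_\nu .
\end{equation}
These polynomials form a $\Z[t]$-basis of the symmetric polynomials with coefficients in $\Z[t]$, and they are stable as $N$ grows \cite[III.2]{Mac}.

\subsection{}
Let $s_i$ exchange $x_i$ and $x_{i+1}$. The Demazure--Lusztig operators
$$
H_i=1+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad 1\leq i<N,
$$
act on $\PP$. They satisfy the braid relations, so $H_w$ is defined for all $w\in S_N$, and
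\begin{equation}\label{hecke}
(H_i-1)(H_i+t)=0,\qquad H_ix_{i+1}H_i=tx_i .
\end{equation}
The operator $H_i$ commutes with multiplication by $s_i$-invariant polynomials, and $H_if=f$ if and only if $s_if=f$. We will also use the standard formula for the symmetrizer \cite[\S5.5]{Mac2}, which in our normalization reads
\begin{equation}\label{symm}
\sum_{w\in S_N}t^{\binom N2-\ell(w)}H_w=R .
\end{equation}

\section{The standard basis}\label{standard}

\subsection{}
For $\ga\in\N^N$ let $\ga^+$ be its decreasing rearrangement, and let $w$ be the shortest permutation taking $\ga^+$ to $\ga$. Define
$$
M_\ga=H_wx^{\ga^+},\qquad L_\ga=t^{\inv(\ga)}M_\ga .
$$
These polynomials are homogeneous and reduce to $x^\ga$ at $t=1$. Hence each family is a basis of $\PP$. We have
\begin{equation}\label{rankone}
H_iM_\ga=\begin{cases}
M_{s_i\ga}&\text{if }\ga_i>\ga_{i+1},\\
M_\ga&\text{if }\ga_i=\ga_{i+1},\\
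tM_{s_i\ga}+(1-t)M_\ga&\text{if }\ga_i<\ga_{i+1}.
\end{cases}
\end{equation}
Indeed, in the first case $s_iw$ is longer than $w$ and is the shortest permutation for $s_i\ga$. In the second case $s_iw=ws_j$ is longer than $w$, for some $s_j$ fixing $\ga^+$. The third case follows from the first and \eqref{hecke}.

\begin{Lm}\label{system}
\begin{enumerate}
\item[(a)] The polynomial $\sum_\ga y_\ga L_\ga$ is fixed by $H_i$ if and only if $y_\ga=y_{s_i\ga}$ for all $\ga$.
\item[(b)] The linear functional defined by $\epsilon(M_\ga)=1$ satisfies $\epsilon(H_if)=\epsilon(f)$.
\end{enumerate}
\end{Lm}
\begin{proof}
If $\ga_i>\ga_{i+1}$, then \eqref{rankone} gives
$$
H_i(yL_\ga+y'L_{s_i\ga})=y'L_\ga+(ty+(1-t)y')L_{s_i\ga}.
$$
This proves (a). Part (b) holds because the coefficients in each line of \eqref{rankone} add up to $1$.
\end{proof}

On a single orbit, the linear system in (a) has a one-dimensional space of solutions, and (b) fixes the scalar. This is how the symmetrizations below will be evaluated.

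\subsection{}
Define
$$
\pi=t^{N-1}x_1H_1^{-1}H_2^{-1}\cdots H_{N-1}^{-1}.
$$
The braid relations imply that $\pi H_i=H_{i+1}\pi$ for $1\leq i\leq N-2$.

\begin{Lm}\label{rotation}
Let $\beta\in\N^{N-1}$ and $e\in\N$, and let $p$ be the number of entries of $\beta$ larger than $e$. Then
$$
\pi L_{(\beta,e)}=t^{p}L_{(e+1,\beta)}.
$$
\end{Lm}
\begin{proof}
We have $\inv(\beta,e)=\inv(\beta)+p$ and $\inv(e+1,\beta)=\inv(\beta)+N-1-p$. So the claim is equivalent to
\begin{equation}\label{rotM}
\pi M_{(\beta,e)}=t^{N-1-p}M_{(e+1,\beta)}.
\end{equation}
If \eqref{rotM} holds for $\beta$ and $\beta_i>\beta_{i+1}$, then applying $H_{i+1}$ shows that it holds for $s_i\beta$. We may therefore assume that $\beta$ is weakly decreasing.

Let $\delta=(\beta_1,\dots,\beta_p,e,\beta_{p+1},\dots,\beta_{N-1})$, which is weakly decreasing. The first two cases of \eqref{rankone} give $M_{(\beta,e)}=H_{N-1}\cdots H_{p+1}x^\delta$. Since $tx_iH_i^{-1}=H_ix_{i+1}$ by \eqref{hecke},
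$$
\pi M_{(\beta,e)}=t^{N-1}x_1H_1^{-1}\cdots H_p^{-1}x^\delta=t^{N-1-p}H_1\cdots H_p\,(x_{p+1}x^\delta).
$$
The exponent of $x_{p+1}x^\delta$ is again weakly decreasing, because $\beta_p\geq e+1$ when $p\geq1$. By the same two cases of \eqref{rankone}, the operator $H_1\cdots H_p$ sends this monomial to $M_{(e+1,\beta)}$.
\end{proof}

\section{Partial orbit sums}\label{orbits}

\subsection{}
For $0\leq m\leq N$, let $\PP_m$ be the space of polynomials that are symmetric in the first $N-m$ variables.

\begin{Def}
Let $\nu$ be a multiset of $N-m$ non-negative integers and let $c\in\N^m$. The corresponding partial orbit sum is
$$
L[\nu;c]=\sum_{\eta\sim\nu}L_{(\eta,c)}.
$$
\end{Def}

By Lemma \ref{system}(a) these sums form a basis of $\PP_m$. For $m=0$ we recover the basis we are interested in.

\begin{Lm}\label{isHL}
$L[\nu;\emptyset]=P_\nu$.
\end{Lm}
\begin{proof}
By \eqref{symm}, the polynomial $R(x^\nu)$ is a combination of the $L_\eta$ with $\eta\sim\nu$. It is symmetric, so it is a multiple of $L[\nu;\emptyset]$. Now $\epsilon(R(x^\nu))=[N]_t!$ by \eqref{symm}, and $\epsilon(L[\nu;\emptyset])=[N]_t!/v_\nu(t)$ by \eqref{macmahon}. The claim follows from \eqref{HL}.
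\end{proof}

\subsection{}
Let $U:\PP_m\to\PP_{m+1}$ be the inclusion. Sorting the words $\eta$ by their last letter gives
\begin{equation}\label{open}
U\,L[\nu;c]=\sum_{u\in\nu}L[\nu\setminus u;(u,c)].
\end{equation}
For $m\geq1$, define an operator on $\PP_m$ by
$$
D=(1-t)\sum_{j=0}^{N-m}t^{-j}H_j\cdots H_2H_1\,\pi ,
$$
where the term with $j=0$ is $\pi$. The value of $m$ will always be clear from the context.

In the next two statements we consider a basis element $L[\nu;(c,e)]$ of $\PP_m$, with $c\in\N^{m-1}$ and $e\in\N$, and we put
\begin{equation}\label{vag}
v=e+1,\qquad a=m_v(\nu)+1,\qquad g=\#\{i: c_i>e\}.
\end{equation}

\begin{Prop}\label{closeprop}
We have
$$
D\,L[\nu;(c,e)]=t^g(1-t^a)\,L[\nu\cup v;c].
$$
In particular, $D$ maps $\PP_m$ to $\PP_{m-1}$.
\end{Prop}
\begin{proof}
Let $r=N-m$, and let $p$ be the number of elements of $\nu$ larger than $e$. By Lemma \ref{rotation},
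$$
\pi L[\nu;(c,e)]=t^{p+g}Z,\qquad\text{where } Z=\sum_{\eta\sim\nu}L_{(v,\eta,c)}.
$$
The polynomial $Z$ is fixed by $H_2,\dots,H_r$. The elements $s_j\cdots s_1$, for $0\leq j\leq r$, are the shortest representatives of the cosets in $S_{r+1}/(S_1\times S_r)$. Therefore
$$
Z'=\sum_{j=0}^rt^{-j}H_j\cdots H_1Z
$$
is a non-zero scalar times $\sum_{w\in S_{r+1}}t^{-\ell(w)}H_wZ$. By \eqref{symm} in $r+1$ variables, $Z'$ is symmetric in $x_1,\dots,x_{r+1}$. It is also a combination of the $L_{(\eta,c)}$ with $\eta\sim\nu\cup v$. By Lemma \ref{system}(a), $Z'=y\,L[\nu\cup v;c]$ for some scalar $y$.

The number $I$ of inversions of $(\eta,c)$ that involve a letter of $c$ is the same for all $\eta\sim\nu\cup v$. Exactly $r-p$ elements of $\nu$ are smaller than $v$. Lemma \ref{system}(b) and \eqref{macmahon} give
$$
\epsilon(Z')=t^{-r}[r+1]_t\cdot t^{I+r-p}\frac{[r]_t!}{v_\nu(t)},\qquad
\epsilon(L[\nu\cup v;c])=t^I\frac{[r+1]_t!}{[a]_t\,v_\nu(t)}.
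$$
Hence $y=t^{-p}[a]_t$, and the result follows.
\end{proof}

\subsection{}
For $w\in\F$ and $1\leq m<N$, define an operator from $\PP_m$ to itself by
$$
E(w)=\frac{(1-tw)\,UD-(1-w)\,DU}{1-t}.
$$
Although it is defined as a difference, each of its matrix entries is a single binomial, up to a factor $t^g$ or $t^gw$.

\begin{Prop}\label{linkprop}
With the notation \eqref{vag},
$$
E(w)\,L[\nu;(c,e)]=t^g\sum_{u\in\nu\cup v}\psi(u)\,L[(\nu\cup v)\setminus u;(u,c)],
$$
where
$$
\psi(u)=\begin{cases}
w(1-t^a)&\text{if }u<v,\\
1-wt^a&\text{if }u=v,\\
1-t^a&\text{if }u>v.
\end{cases}
$$
\end{Prop}
\begin{proof}
By \eqref{open} and Proposition \ref{closeprop}, both $UD$ and $DU$ send $L[\nu;(c,e)]$ to a combination of the elements $t^gL[(\nu\cup v)\setminus u;(u,c)]$. For $UD$ every coefficient is $1-t^a$.

For $DU$ the element $u$ is moved out of $\nu$ first. This raises $g$ by one if $u\geq v$, and it lowers $a$ by one if $u=v$. The coefficients for $u<v$, $u=v$, and $u>v$ are therefore
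$$
1-t^a,\qquad t-t^a,\qquad t(1-t^a).
$$
If $v$ does not occur in $\nu$, then $DU$ has no term with $u=v$. The middle value is still correct, because $a=1$ in that case. It remains to note that
\begin{align*}
(1-tw)-(1-w)&=(1-t)w,\\
(1-tw)(1-t^a)-(1-w)(t-t^a)&=(1-t)(1-wt^a),\\
(1-tw)-(1-w)t&=1-t. \qedhere
\end{align*}
\end{proof}

\section{Linked diagrams}

\subsection{}
We will compose the operators $U$, $D$, and $E(w)$ according to the following data.

\begin{Def}
A linked diagram $\Gamma$ of size $n$ consists of
\begin{enumerate}
\item[(a)] a weakly increasing map $i\mapsto \hat\imath$ from $[n]$ to $[n+1]$, with $\hat\imath>i$;
\item[(b)] a set of elements of $[n]$, called linked, such that every linked $i$ satisfies $\hat\imath\leq n$ and is the largest element with image $\hat\imath$;
\item[(c)] a scalar $w_i\in\F$ for every linked $i$.
\end{enumerate}
A pair $(i,j)$ is called attacking if $i<j<\hat\imath$. For a word $h$ of length $n$, we let $\asc(h)$ be the number of attacking pairs $(i,j)$ with $h_i<h_j$.
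\end{Def}

A word $\sigma\in[N]^n$ is called proper if $\sigma_i\neq\sigma_j$ for all attacking pairs. Define
\begin{equation}\label{chromatic}
X_\Gamma=\sum_{\sigma\text{ proper}}t^{\asc(\sigma)}\prod_{i=1}^n\phi_i(\sigma)\,x_{\sigma_i},
\end{equation}
where
$$
\phi_i(\sigma)=\begin{cases}
w_i(1-t)&\text{if $i$ is linked and }\sigma_{\hat\imath}<\sigma_i,\\
1-w_it&\text{if $i$ is linked and }\sigma_{\hat\imath}=\sigma_i,\\
1-t&\text{otherwise.}
\end{cases}
$$

\begin{Def}\label{weightdef}
Let $T$ be a standard Young tableau of shape $\mu/\ka$ with entries $1,\dots,n$, and let $h_i$ be the index of the column containing $i$. The aggregate vector of $T$ is given by
$$
\ag_T(i)=m_{h_i}(\ka)+\#\{j\leq i: h_j=h_i\}-\#\{j<\hat\imath: h_j=h_i+1\}.
$$
The tableau is called admissible if $\ag_T(i)\geq1$ for all $i$. The set of admissible tableaux is denoted by $\Adm_\Gamma(\mu/\ka)$. The weight of an admissible tableau is
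$$
\wt(T)=t^{\asc(h)}\prod_{i=1}^n\psi_i(T),
$$
where
$$
\psi_i(T)=\begin{cases}
w_i(1-t^{\ag_T(i)})&\text{if $i$ is linked and }h_{\hat\imath}\leq h_i,\\
1-w_it^{\ag_T(i)}&\text{if $i$ is linked and }h_{\hat\imath}=h_i+1,\\
1-t^{\ag_T(i)}&\text{otherwise.}
\end{cases}
$$
\end{Def}

Recall that $m_v(\ka)=\ka'_v-\ka'_{v+1}$ for $v\geq1$. Thus $\ag_T(i)$ is the row index of $i$, minus the number of cells in the next column that belong to $\ka$ or have an entry smaller than $\hat\imath$. It follows that $T$ is admissible if and only if $j\geq\hat\imath$ whenever $j$ stands immediately to the right of $i$.

\subsection{}
The formula in the Introduction is a special case of the next result.

\begin{Thm}\label{general}
Let $\Gamma$ be a linked diagram of size $n\leq N$. Then $X_\Gamma$ is symmetric, and for any partition $\ka$ with at most $N$ parts,
\begin{equation}\label{generalformula}
X_\Gamma\,P_\ka=\sum_{\ell(\mu)\leq N}\ \sum_{T\in\Adm_\Gamma(\mu/\ka)}\wt(T)\,P_\mu .
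\end{equation}
\end{Thm}
\begin{proof}
Consider the following sequence of events. For $j=1,\dots,n+1$ in turn, \emph{close} the elements $i$ with $\hat\imath=j$, in increasing order, and then, if $j\leq n$, \emph{open} $j$. Elements are opened in increasing order and closed in increasing order. Just before $i$ is closed, the open elements are $i,i+1,\dots,\hat\imath-1$. If $i$ is linked, its closing is immediately followed by the opening of $\hat\imath$.

Attach $E(w_i)$ to each such pair of events, $U$ to every other opening, and $D$ to every other closing. Applying these operators in chronological order gives an operator $Y:\PP_0\to\PP_0$ that raises degrees by $n$.

We first show that $Y(P_\ka)$ is the right hand side of \eqref{generalformula}. Start from $P_\ka=L[\ka;\emptyset]$ and apply \eqref{open} and Propositions \ref{closeprop} and \ref{linkprop}. When $j$ is opened, a value is taken out of the multiset and put at the front of the word. Call this value $h_j-1$. When $i$ is closed, its value $h_i-1$ is the last letter of the word. That letter is erased and $h_i$ is added to the multiset. The terms of $Y(P_\ka)$ are thus indexed by the words $h$ for which every value taken is available at the time.

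For the value $0$, availability means that $\ka'_1+\#\{j:h_j=1\}\leq N$. For $h_j=v+1$ with $v\geq1$, it means that
\begin{equation}\label{available}
\ka'_{v+1}+\#\{j'\leq j:h_{j'}=v+1\}\leq\ka'_v+\#\{i:\hat\imath\leq j,\ h_i=v\}.
\end{equation}
Starting from the diagram of $\ka$, place $1,\dots,n$ in turn at the bottom of the columns $h_1,\dots,h_n$. The left hand side of \eqref{available} is the row index of $j$. The elements $i$ with $\hat\imath\leq j$ form an initial segment of $[n]$. So \eqref{available} says that the cell to the left of $j$ belongs to $\ka$ or contains some $i$ with $\hat\imath\leq j$. The words that occur are therefore exactly the admissible tableaux with at most $N$ rows. The final multiset is the outer shape $\mu$.

When $i$ is closed, the integers in \eqref{vag} are
$$
v=h_i,\qquad a=\ag_T(i),\qquad g=\#\{j:i<j<\hat\imath,\ h_j>h_i\}.
$$
If $i$ is linked, then $u=h_{\hat\imath}-1$ in Proposition \ref{linkprop}. The product of all the coefficients is $\wt(T)$, as claimed.

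It remains to identify $Y$. It commutes with multiplication by symmetric polynomials, since the $H_i$ and $x_1$ do. Hence it is multiplication by $f=Y(1)$, a symmetric polynomial of degree $n$ that does not depend on $\ka$. Write $f=\sum_\ga f_\ga x^\ga$.

To compute $f$, take $\ka=(n+1)(N,N-1,\dots,1)$. Every $\ka+\ga$ with $\ga\in\N^N$ of sum $n$ is strictly decreasing. So \eqref{HL} gives
$$
fP_\ka=R(fx^\ka)=\sum_\ga f_\ga P_{\ka+\ga}.
$$
For this $\ka$, the standard tableaux with at most $N$ rows correspond bijectively to the words $\sigma\in[N]^n$, with $i$ placed in row $N+1-\sigma_i$. No $h_i$ is a part of $\ka$, and $\sigma_i<\sigma_j$ implies $h_j\geq h_i+2$. Therefore $\ag_T(i)=0$ if $\sigma_j=\sigma_i$ for some attacking pair $(i,j)$, and $\ag_T(i)=1$ otherwise.

So $T$ is admissible exactly when $\sigma$ is proper. In that case $\asc(h)=\asc(\sigma)$. Moreover, for linked $i$ we have $h_{\hat\imath}=h_i+1$ if and only if $\sigma_{\hat\imath}=\sigma_i$, and $h_{\hat\imath}\leq h_i$ if and only if $\sigma_{\hat\imath}<\sigma_i$. Hence $\psi_i(T)=\phi_i(\sigma)$ for all $i$. Comparing the two expansions of $fP_\ka$ gives $f=X_\Gamma(x_N,\dots,x_1)$. Since $f$ is symmetric, $f=X_\Gamma$.
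\end{proof}

Letting $N$ grow, we regard \eqref{generalformula} from now on as an identity of symmetric functions, with no restriction on $\ell(\mu)$.

\section{Macdonald polynomials}

\subsection{}\label{macdiagram}
Let $\la$ be a partition of $n$. Number its cells $1,\dots,n$ column by column, from the last column to the first, reading each column from top to bottom. If $i$ is in the first column, put $\hat\imath=n+1$. Otherwise, let $\hat\imath$ be the cell immediately to the left of $i$, declare $i$ linked, and put
$$
w_i=q^{\arm(i)+1}t^{\leg(i)}.
$$
The map $i\mapsto\hat\imath$ is strictly increasing on the linked cells, so this defines a linked diagram $\Gamma(\la)$. Two cells attack each other if they are in the same column, or if they are in adjacent columns and the cell on the right is strictly lower. The number of attacking pairs is $n(\la)+e(\la)$, where
$$
e(\la)=\sum_{j\geq2}\binom{\la'_j}{2}.
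$$

We need one combinatorial fact about Macdonald polynomials. It is \cite[Proposition 8.1]{HHL}, stated there for the transposed diagram:
\begin{equation}\label{hhl}
J_\la(q,t)=\sum_{\sigma\text{ proper}}t^{\,n(\la)-I(\sigma)}\prod_{i=1}^n\phi_i(\sigma)\,x_{\sigma_i},
\end{equation}
where $I(\sigma)$ is the number of attacking pairs $(i,j)$ with $\sigma_i>\sigma_j$. Here the contributions of a descent $\sigma_i>\sigma_{\hat\imath}$ to the two statistics of \cite{HHL} have been collected in the factor $w_i$. For proper $\sigma$ we have $I(\sigma)+\asc(\sigma)=n(\la)+e(\la)$. So \eqref{hhl} says that
\begin{equation}\label{JX}
J_\la(q,t)=t^{-e(\la)}X_{\Gamma(\la)}.
\end{equation}

\subsection{}
Let $\CC_n$ be the set of finite sums, possibly empty, of products
\begin{equation}\label{term}
q^\alpha t^\beta\prod_{i=1}^n(1-q^{a_i}t^{b_i}),\qquad \alpha,\beta,a_i\geq0,\quad b_i\geq1 .
\end{equation}
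The condition $\beta\geq0$ will never need a separate check. Indeed, suppose that a sum of such products, with arbitrary integers $\beta$, is a polynomial in $t$. The coefficient of the lowest power $t^\beta$ that appears is a non-empty sum of powers of $q$, so it is non-zero. Hence every $\beta$ is non-negative.

\begin{Thm}\label{main}
Let $\la$ be a partition of $n$ and let $\ka$ be any partition. The coefficient of $P_\mu$ in $J_\la(q,t)P_\ka$ is
$$
\sum_{T\in\Adm_{\Gamma(\la)}(\mu/\ka)}t^{-e(\la)}\wt(T),
$$
and each term of this sum has the form \eqref{term}.
\end{Thm}
\begin{proof}
The formula follows from \eqref{JX} and Theorem \ref{general}. Since $\ag_T(i)\geq1$, each term has the form \eqref{term} for some integer $\beta$. The sum lies in $\Z[q,t]$, because the monomial coefficients of $J_\la(q,t)$ do \cite{Kn1,HHL}. Hence $\beta\geq0$.
\end{proof}

This is Theorem \ref{state1}. At $q=z^a$ and $t=z^b$, the product \eqref{term} divided by $(1-z)^n$ is
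$$
z^{a\alpha+b\beta}\prod_{i=1}^n[aa_i+bb_i]_z ,
$$
which lies in $\N[z]$. This proves Theorem \ref{state2}.

For example, let $\la=(2,1)$ and let $\ka$ be empty. Then $\hat1=2$, $\hat2=\hat3=4$, $w_1=q$, and $e(\la)=0$. There are three admissible tableaux.
$$
\begin{array}{c|c|c|l}
h&\mu&\ag_T&\wt(T)\\ \hline
(1,2,1)&(2,1)&(1,1,1)&(1-qt)(1-t)^2\\
(1,1,2)&(2,1)&(1,1,1)&qt(1-t)^3\\
(1,1,1)&(1,1,1)&(1,2,3)&q(1-t)(1-t^2)(1-t^3)
\end{array}
$$
Therefore
$$
J_{(2,1)}=(1-t)^2(1-qt^2)P_{(2,1)}+q(1-t)(1-t^2)(1-t^3)P_{(1,1,1)}.
$$

\subsection{}
The same polynomials govern the expansion of the Whittaker functions $P_\mu(X;t,0)$ in Macdonald polynomials. Write $J_\la=c_\la(q,t)P_\la(X;q,t)$.

\begin{Cor}
For any partition $\mu$ of $n$,
$$
P_{\mu'}(X;t,0)=\sum_\la\frac{w_{\la\mu}(q,t)}{c_\la(q,t)}\,P_{\la'}(X;t,q),
$$
and all the numerators lie in $\CC_n$.
\end{Cor}
\begin{proof}
By Macdonald's duality \cite[VI (5.1)]{Mac}, the bases $P_\la(X;q,t)$ and $\omega P_{\la'}(X;t,q)$ are dual for the Hall scalar product. This holds also at $q=0$. The two transition matrices are therefore transposes of each other.
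\end{proof}

\subsection{}
Linked diagrams can be restricted to subsets, and this gives a stronger statement. Let $y_1,\dots,y_k$ be further variables. We write $f[XY]$ for the symmetric function $f$ evaluated at all the products $x_ay_r$.

\begin{Thm}\label{plethystic}
Let $\la$ be a partition of $n$. The coefficient of $P_\mu$ in $J_\la[XY;q,t]\,P_\ka$ is a polynomial in $y_1,\dots,y_k$ with coefficients in $\CC_n$.
\end{Thm}
\begin{proof}
Let $\Gamma=\Gamma(\la)$ and $B\subseteq[n]$. Send each $i\in B$ to the least element of $B\cup\{n+1\}$ that is at least $\hat\imath$. Call $i\in B$ linked, with the same scalar $w_i$, if it is linked in $\Gamma$ and $\hat\imath\in B$. Every element larger than such an $i$ has image larger than $\hat\imath$. After renumbering, we obtain a linked diagram $\Gamma|_B$. Its attacking pairs are the attacking pairs of $\Gamma$ that lie in $B$.

Order the variables $x_ay_r$ first by $r$ and then by $a$. A word in this alphabet is a pair $(\rho,\sigma)$ with $\rho\in[k]^n$. Fix $\rho$ in \eqref{chromatic}. An attacking pair with $\rho_i\neq\rho_j$ imposes no condition on $\sigma$, and it contributes $1$ or $t$. A linked $i$ with $\rho_i\neq\rho_{\hat\imath}$ contributes $1-t$, as an element that is not linked does, times $1$ or $w_i$. These factors depend only on $\rho$. Hence
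$$
X_\Gamma[XY]=\sum_{\rho\in[k]^n}u_\rho\,y_{\rho_1}\cdots y_{\rho_n}\prod_{r=1}^kX_{\Gamma|_{\rho^{-1}(r)}},
$$
where each $u_\rho$ is a monomial in $q$ and $t$.

Multiply $P_\ka$ by the $k$ factors in turn, using Theorem \ref{general}. Every resulting term has exactly $n$ binomials. After multiplication by $t^{-e(\la)}$ the total is a polynomial in $t$, so all the terms have the form \eqref{term}.
\end{proof}

We can now prove Theorem \ref{state3}. Recall that $s_\nu=\sum_\mu K_{\nu\mu}(t)P_\mu(t)$. The first polynomial in the statement is therefore $w_{\la\mu}(z,z^k)/(1-z)^n$, and Theorem \ref{state2} applies to it.

The second polynomial is the coefficient of $P_\mu(z)$ in $\omega J_\la(z,z^k)/(1-z)^n$. The duality for integral forms \cite[VI (8.6)]{Mac} states that
$$
\omega J_\la(X;t,q)=J_{\la'}\Big[X\,\frac{1-q}{1-t};q,t\Big].
$$
At $q=z^k$ and $t=z$, the right hand side is $J_{\la'}[XY;z^k,z]$ with $y_r=z^{r-1}$. The claim follows from Theorem \ref{plethystic}.

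\section{Comparison with the first layer formula}

Let $\eta$ be an integer vector with sum zero and all entries at least $-1$. For each entry equal to $-1$, add up that entry and all the entries to its right. These sums form the aggregate vector of $\eta$. Ion \cite{Ion} proved that the coefficient of $e^\eta$ in the Cherednik kernel $\prod_{\alpha>0}(1-e^\alpha)/(1-te^\alpha)$ is
$$
c_\eta(t)=t^{\hght(\eta)}\prod_{s}(1-t^{s})
$$
if all the entries $s$ of the aggregate vector are negative, and that it is zero otherwise.

Our weights are deformations of products of these coefficients. Let $T$ be a standard tableau of straight shape $\mu$, and fix a column index $v$. Run through the events in the proof of Theorem \ref{general}. Write $-1$ whenever an entry of column $v$ is closed, and $+1$ whenever an entry of column $v+1$ is opened. Append $\mu'_v-\mu'_{v+1}$ further entries $+1$ and reverse the result. This gives a vector $\eta(v)$ as above. Its aggregate vector consists of the integers $-\ag_T(i)$, for $i$ in column $v$.

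Therefore $T$ is admissible exactly when all the Fourier coefficients $c_{\eta(v)}(t)$ are non-zero. If $\Gamma$ has no linked elements, then $\wt(T)$ equals $\prod_vc_{\eta(v)}(t)$ up to a sign and a power of $t$. Each linked element modifies one binomial of this product, by putting $w_i$ either in front of it or inside it.

Finally, let $\mu=(1^n)$, the case studied in \cite{Ion}. There is one tableau, with $\ag_T(i)=i$, and Theorem \ref{main} gives
$$
w_{\la,(1^n)}(q,t)=q^{n(\la')}(1-t)(1-t^2)\cdots(1-t^n).
$$
At $q=t$ this is the hook formula for $K_{\la,(1^n)}(t)$, the generating function of the generalized exponents of the first layer representation indexed by $\la$.

\end{document}
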